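\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}

\title{\bf Extended Backward Stochastic Volterra Integral Equations with Diagonal Dependence, Degenerate Parabolic Systems, and Feynman--Kac Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
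We prove a nonlinear Feynman--Kac formula for non-local parabolic systems whose nonlinearity contains both the unknown and its gradient on the time diagonal. The diffusion may degenerate and grow linearly, the horizon is arbitrary, and the data need only be continuous in the first time variable. For coefficients of class $C^{2+\alpha}$ in the space variable and the unknowns, the system has a unique classical solution in a class of polynomial growth. It is represented by an extended backward stochastic Volterra integral equation (EBSVIE) containing $Z(r,r)$. This extends a theorem of H.~Wang, in which the diagonal gradient is absent and the coefficients are $C^3$. Earlier treatments of this term require uniform ellipticity or differentiability in the first time variable. The main tool is an estimate for linear backward stochastic differential equations whose constants depend on neither the dimension nor the norm of the state space.

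\medskip
\noindent{\bf Keywords.} Backward stochastic Volterra integral equation, diagonal process, nonlinear Feynman--Kac formula, degenerate parabolic system, dimension-free estimate.

\medskip
\noindent{\bf AMS subject classifications.} 60H20, 60H30, 35K65, 35K58.

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, equipped with the augmented filtration of $W$. Given $(s,x)\in[0,T]\times\R^d$, let $X=X^{s,x}$ solve
\begin{equation}\label{SDE}
X(r)=x+\int_s^r b(\tau,X(\tau))d\tau+\int_s^r\sigma(\tau,X(\tau))dW(\tau),\qquad r\in[s,T].
\end{equation}
We study the following EBSVIE for an $\R^m\times\R^{m\times d}$-valued random field $(Y,Z)$:
\begin{equation}\label{EBSVIE}
\begin{aligned}
Y(t,r)={}&\psi(t,X(T))+\int_r^T g\big(t,\tau,X(\tau),Y(t,\tau),Y(\tau,\tau),Z(t,\tau),Z(\tau,\tau)\big)d\tau\\
&-\int_r^TZ(t,\tau)dW(\tau),\qquad t\in[0,T],\quad r\in[t\vee s,T].
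\end{aligned}
\end{equation}
The arguments of the generator are written $g(t,s,x,y,y',z,z')$. We call $(Y,Z)$ an \emph{adapted solution} if
\begin{enumerate}[(i)]
\item for each $t$, the pair $(Y,Z)(t,\cdot)$ is progressively measurable and square integrable, and $Y(t,\cdot)$ is continuous;
\item for almost every $(r,\omega)$ the map $t\mapsto(Y,Z)(t,r)$ is continuous on $[0,r]$, and the diagonal $(Y,Z)(r,r)$ is square integrable;
\item equation \eqref{EBSVIE} holds for each $t$.
\end{enumerate}
Put $\Delta[0,T]=\{(t,s):0\le t\le s\le T\}$ and $\mathcal L_sw=\frac12\sum_{i,j}(\sigma\sigma^\top)_{ij}(s,x)w_{x_ix_j}+w_xb(s,x)$. The system associated with \eqref{EBSVIE} is
\begin{equation}\label{PDE}
\left\{\begin{aligned}
&\Theta_s(t,s,x)+\mathcal L_s\Theta(t,s,x)+g[\Theta](t,s,x)=0,&&(t,s,x)\in\Delta[0,T]\times\R^d,\\
&\Theta(t,T,x)=\psi(t,x),&&(t,x)\in[0,T]\times\R^d,
\end{aligned}\right.
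\end{equation}
where
\[
g[\Theta](t,s,x)=g\big(t,s,x,\Theta(t,s,x),\Theta(s,s,x),\Theta_x(t,s,x)\sigma(s,x),\Theta_x(s,s,x)\sigma(s,x)\big).
\]

Several special cases are well understood. When the data do not depend on $t$, \eqref{EBSVIE} is a backward stochastic differential equation (BSDE). Pardoux--Peng \cite{PP} showed that it produces a classical solution of \eqref{PDE} for $C^3$ coefficients, with no ellipticity. When $g$ is free of $y$ and $z'$, one obtains a backward stochastic Volterra integral equation in the sense of Lin \cite{Lin} and Yong \cite{Y08}. T.~Wang--Yong \cite{TWY} solved the corresponding system under uniform ellipticity.

The closest earlier result is due to H.~Wang \cite[Theorem 5.2]{W}, who introduced EBSVIEs. It says that if $g$ is \emph{independent of $z'$} and the coefficients have bounded derivatives of orders one to three, then
\begin{equation}\label{FK}
\Theta(t,s,x)=Y^{s,x}(t,s)
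\end{equation}
is the classical solution of \eqref{PDE}, even for degenerate $\sigma$. The proof there also uses a modulus of continuity in $t$ that is uniform in the other variables. H.~Wang--Yong--Zhang \cite{WYZ} later gave a path-dependent Feynman--Kac formula, again without $Z(r,r)$.

The variable $z'$ comes from time-inconsistent control, where the equilibrium feedback depends on $\Theta_x(s,s,x)$; see Yong \cite{Y12}. It is hard to handle because BSDE estimates bound $Z(t,\cdot)$ in $L^2(dr)$ for each fixed $t$, and this gives no control of the diagonal. Two remedies are known.

The first is uniform ellipticity. H.~Wang--Yong \cite{WY} used it to solve an equation containing $Z(r,r)$ with a generator linear in $z$. Lei--Pun \cite{LP1,LP2} developed a Schauder theory for uniformly parabolic non-local systems, including fully nonlinear ones. For recent work in the elliptic setting, see \cite{WYZZ,Des}.

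The second is differentiability in $t$. Hamaguchi \cite{Ham} used it to construct the diagonal. Hern\'andez--Possama\"{\i} \cite{HP} used it to prove well-posedness with $Z(r,r)$ in the generator, for random data. Their representation formula starts from a given smooth solution of the PDE.

The question is whether \eqref{FK} survives the presence of $z'$ when neither remedy is available. Our main result, Theorem \ref{main}, shows that it does. Suppose that the coefficients are continuous, and of class $C^{2+\alpha}$ with bounded derivatives in the variables other than $t$ and $s$. Then \eqref{PDE} has a unique classical solution in a class of polynomial growth, for every $T$. This solution is $C^{2+\beta}$ in $x$ for all $\beta<\alpha$, and it satisfies \eqref{FK}. The hypotheses are weaker than those of \cite{W} even when $z'$ is absent. To our knowledge, global classical solvability of \eqref{PDE} with general dependence on $z'$ and degenerate $\sigma$ is new even for data that are smooth in $t$.

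As in \cite{Y12,TWY} (see also \cite{DD}), we freeze $t$ on a partition and obtain a finite system of BSDEs. Because of $z'$, this system is uniformly Lipschitz only in the maximum norm, in which the usual BSDE estimates deteriorate with the dimension. Theorem \ref{linear} supplies a substitute. Its constants are independent of the state space, and the H\"older norm of the coefficients enters only through a power that is small on short time intervals. The proof combines chaining \cite{Dud} with the replacement of a maximum by an $L^p$ norm of logarithmic order, as in Nemirovski's inequality \cite{DGVW}. We use it in the way that logarithmic estimates, and estimates with loss of regularity, are used for the Euler equations \cite{BKM,BC}.

Section 2 contains the assumptions and some elementary lemmas. Section 3 proves the linear estimate and a uniqueness criterion. Section 4 derives dimension-free regularity for nonlinear systems, and Section 5 proves the Feynman--Kac formula.

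\section{Preliminaries}

Throughout, $E$ is a finite-dimensional normed space, $E^*$ is its dual, and $L(E)$ carries the operator norm. Products of normed spaces carry the Euclidean combination of the norms unless stated otherwise. We write $\la x\ra=1+|x|$, and $\E_r$ denotes conditional expectation at time $r$. For processes on an interval $I$, set
\[
\|(Y,Z)\|_q=\Big\|\sup_I|Y|\Big\|_{L^q}+\Big\|\Big(\int_I|Z|^2dr\Big)^{1/2}\Big\|_{L^q}.
\]
Let $B_R$ be the closed ball of radius $R$ about the origin. For non-integer $\lambda>0$ and $\ell\ge0$, set
\[
\|w\|_{\lambda,\ell}=\sup_{R\ge1}R^{-\ell}\|w\|_{C^\lambda(B_R)}.
\]

Fix $\alpha\in(0,1]$ and $L\ge1$. A $C^2$ map $F$ between normed spaces belongs to $C^{2+\alpha}_L$ if
\[
|F(0)|,\ |DF(a)|,\ |D^2F(a)|\le L,\qquad|D^2F(a)-D^2F(a')|\le L|a-a'|^\alpha\quad\text{for all }a,a'.
\]
Our standing assumptions are the following.

\medskip\noindent{\bf(F)} The maps $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are continuous, and $b(s,\cdot),\sigma(s,\cdot)\in C^{2+\alpha}_L$ for all $s$.

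\medskip\noindent{\bf(B.1)} The maps $g:\Delta[0,T]\times\R^d\times(\R^m)^2\times(\R^{m\times d})^2\to\R^m$ and $\psi:[0,T]\times\R^d\to\R^m$ are continuous, and $g(t,s,\cdot),\psi(t,\cdot)\in C^{2+\alpha}_L$ for all $(t,s)\in\Delta[0,T]$.

\medskip
Assumptions (F.1) and (B.4) of \cite{W} imply these with $\alpha=1$.

Let $\mathscr C$ be the class of maps $\Theta:\Delta[0,T]\times\R^d\to\R^m$ such that $\Theta,\Theta_s,\Theta_x,\Theta_{xx}$ are continuous and $\sup_{t,s}\|\Theta(t,s,\cdot)\|_{1+\gamma,\ell}<\infty$ for some $\gamma\in(0,1)$ and $\ell\ge0$. The last condition holds whenever $\Theta_{xx}$ has polynomial growth.

A \emph{state process} is a continuous adapted process $\Xi$, with values in some $\R^n$, such that $\Xi^*=1+\sup_r|\Xi(r)|$ has moments of all orders. An adapted solution of \eqref{EBSVIE} is \emph{regular} if $(Y,Z)(t,r)=\Phi(t,r,\Xi(r))$ for a state process $\Xi$ and a continuous map $\Phi$ with $\sup_{t,r}\|\Phi(t,r,\cdot)\|_{\gamma,\ell}<\infty$ for some $\gamma\in(0,1)$ and $\ell\ge0$. The process $\Xi$ need not be $X$, and it need not be Markov.

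For $a=(a_0,\dots,a_3)$ and $0\le j\le3$, put
\[
\delta^ja=\sum_{i=0}^j(-1)^{j-i}\binom jia_i,\qquad[a]_1=\max_{i\le2}|a_{i+1}-a_i|,\qquad[a]_2=\max_{i\le1}|a_{i+2}-2a_{i+1}+a_i|.
\]
We write $\delta^jF(a)$ for $\delta^j$ applied to $(F(a_i))_i$, and $\delta_h^jw(x)$ for $\delta^j$ applied to $(w(x+ih))_i$. The next lemma is a weighted form of the classical description of H\"older spaces by differences.

\begin{lemma}\label{zyg}
Let $j\in\{2,3\}$ and let $\lambda\in(0,j)$ be a non-integer. Suppose that $w:\R^d\to E$ is continuous, that $|w(x)|\le M\la x\ra^\ell$, and that $|\delta^j_hw(x)|\le M\la x\ra^\ell|h|^\lambda$ for $|h|\le1$. Then $\|w\|_{\lambda,\ell}\le CM$, with $C$ independent of $E$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth probability density supported in $B_1$. For $\e\le1$ put
\[
w_\e(x)=w(x)-(-1)^j\int\delta^j_{\e h}w(x)\chi(h)dh.
\]
Then $w_\e=K_\e*w$, where $K_\e=\e^{-d}K(\cdot/\e)$ for a fixed $K\in C_c^\infty$, and $|w-w_\e|\le M\la x\ra^\ell\e^\lambda$. The identity
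\[
w_\e-w_{2\e}=K_\e*(w-w_{2\e})-K_{2\e}*(w-w_\e)
\]
gives $|D^i(w_\e-w_{2\e})|\le C_iM\la x\ra^\ell\e^{\lambda-i}$ for all $i\ge0$ and $\e\le1/2$. Also $|D^iw_1|\le C_iM\la x\ra^\ell$. Summing over dyadic $\e$ proves the claim.
\end{proof}

\begin{lemma}\label{chain}
For $F\in C_L^{2+\alpha}$ and a constant $C=C(L)$,
\[
|\delta^2F(a)-DF(a_0)\delta^2a|\le C[a]_1^2,\qquad|\delta^3F(a)-DF(a_0)\delta^3a|\le C\big([a]_1[a]_2+[a]_1^{2+\alpha}\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from a first-order Taylor expansion at $a_0$. For the second, expand to second order, with remainder $O([a]_1^{2+\alpha})$. Put $v=a_1-a_0$. Since $|a_i-a_0-iv|\le3[a]_2$, the quadratic term is $\frac{i^2}2D^2F(a_0)(v,v)+O([a]_1[a]_2)$. The third difference of $(i^2)_i$ vanishes.
\end{proof}

\begin{lemma}\label{flow}
Assume {\rm(F)}. Let $|h|\le1$ and $X=(X_i)_{i\le3}$ with $X_i=X^{s,x+ih}$. For every $q\ge2$, the $L^q$ norms of the suprema over $[s,T]$ of $|X_i|$, $[X]_1$, $[X]_2$, $|\delta^3X|$ are at most $C\la x\ra$, $C|h|$, $C|h|^2$, $C|h|^{2+\alpha}$, respectively. Moreover, $\|X_0(r)-x\|_{L^q}\le C\la x\ra(r-s)^{1/2}$.
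\end{lemma}

\begin{proof}
The bounds on $X_i$, $[X]_1$ and $X_0(r)-x$ are standard. The second and third differences start from zero. By Lemma \ref{chain}, they solve linear equations with bounded coefficients, forced by terms of size $[X]_1^2$ and $[X]_1[X]_2+[X]_1^{2+\alpha}$, respectively. Apply the Burkholder--Davis--Gundy and Gronwall inequalities.
\end{proof}

Finally, we recall the \emph{classical estimate} for BSDEs; see \cite{EPQ,Zh}. An $E$-valued BSDE with terminal value $\xi$ and a uniformly Lipschitz generator $F$ has a unique solution, and for $q\ge2$,
\begin{equation}\label{classical}
\|(Y,Z)\|_q\le C_E\Big\||\xi|+\int|F(r,0,0)|dr\Big\|_{L^q},
\end{equation}
provided that the right side is finite. For $q=2$ this also holds conditionally at any stopping time. The constant depends on $q$, $T$, the Lipschitz constant, and the space $E$.

\section{Well-posedness and a Dimension-Free Estimate}

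Let $0\le s<S\le T$, and let $\Xi$ be an $\R^n$-valued state process on $[s,S]$. Consider the $E$-valued linear BSDE
\begin{equation}\label{LBSDE}
Y(r)=\varphi(\Xi(S))+\int_r^S\Big(A_0Y+\sum_{i=1}^dA_iZ_i+f\Big)d\tau-\sum_{i=1}^d\int_r^SZ_i\,dW_i.
\end{equation}
Here $A_i=A_i(\tau,\Xi(\tau))\in L(E)$ and $f=f(\tau,\Xi(\tau))\in E$ are given by Borel maps. We assume that, for some $\gamma\in(0,1)$ and $K,N,\ell\ge1$,
\begin{equation}\label{hyp}
|A_i|\le K,\qquad\|A_i(r,\cdot)\|_{\gamma,\ell},\ \|f(r,\cdot)\|_{\gamma,\ell},\ \|\varphi\|_{\gamma,\ell}\le N\quad\text{for all $r$ and $i$}.
\end{equation}
We begin with a chaining lemma. It bounds a seminorm on the range of a H\"older map by an average of that seminorm.

\begin{lemma}\label{chaining}
Let $c=10n/\gamma$ and $p\ge2c$, and let $B\subset\R^n$ be a closed ball of radius at most $e^p$. Suppose that $F:B\to E$ satisfies $|F|\le1$ and $|F(\xi)-F(\xi')|\le e^p|\xi-\xi'|^\gamma$. Then there is a probability measure $\mu$ on the unit ball of $E$ such that, for every seminorm $\mathsf n$ on $E$,
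\[
\mathsf n(F(\xi))\le11e^c\,|F(\xi)|^{1-c/p}\,\|\mathsf n\|_{L^p(\mu)},\qquad\xi\in B.
\]
If $F$ depends measurably on a parameter, then so does $\mu$.
\end{lemma}

\begin{proof}
For $j\ge0$, choose a net $\Sigma_j\subset B$ of mesh $(2^je^p)^{-1/\gamma}$ with at most $M_j=3^ne^{np}(2^je^p)^{n/\gamma}$ points. The choice of $c$ gives $2^j(M_j+1)^2\le e^{cp}2^{cj}$.

If $|F(\xi)|\le2^{-j}$, put $F_j(\xi)=0$. Otherwise let $F_j(\xi)$ be the value of $F$ at a nearest point of $\Sigma_j$. Then $F_0=0$ and $|F_j-F|\le2^{-j}$. Hence $F=\sum_{j\ge1}(F_j-F_{j-1})$. The $j$-th term has norm at most $3\cdot2^{-j}$, and it vanishes unless $2^{-j}<|F(\xi)|$.

For $j\ge1$, list the vectors $2^j(v-v')/3$, where $v$ is zero or the value of $F$ at a point of $\Sigma_j$, and $v'$ is zero or the value of $F$ at a point of $\Sigma_{j-1}$. Replace by zero those of norm greater than one. The list has at most $(M_j+1)^2$ entries. Let $\mu_j$ give equal weight to the entries, and set $\mu=\sum_{j\ge1}2^{-j}\mu_j$. Then
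\[
\mathsf n\big(F_j(\xi)-F_{j-1}(\xi)\big)\le3\cdot2^{-j}\big(2^j(M_j+1)^2\big)^{1/p}\|\mathsf n\|_{L^p(\mu)}\le3e^c2^{-j(1-c/p)}\|\mathsf n\|_{L^p(\mu)}.
\]
Sum over those $j$ with $2^{-j}<|F(\xi)|$, using $1-c/p\ge1/2$. Measurability holds because the nets and the weights do not depend on $F$.
\end{proof}

\begin{theorem}\label{linear}
Assume \eqref{hyp}, and put
\[
\cN=N(\Xi^*)^\ell,\qquad D=|\varphi(\Xi(S))|+\int_s^S|f(r,\Xi(r))|dr.
\]
There is $\kappa=\kappa(d,n,\gamma,K)>0$ such that, for all $q>2$, $\theta\in(0,1)$ and $\e\in(0,1]$, the solution of \eqref{LBSDE} satisfies
\begin{equation}\label{key}
\|(Y,Z)\|_q\le C\e^{-\theta}\big\|\cN^{\kappa(S-s)+\theta}(\e+D)\big\|_{L^q}.
\end{equation}
The constant $C$ depends only on $d,n,\gamma,K,T,q,\theta$. In particular, neither constant depends on $E$, $N$ or $\ell$.
\end{theorem}

\begin{proof}
By \eqref{classical}, $\|(Y,Z)\|_q$ is finite for every $q$. We use four steps.

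\step{Step 1: Duality.}
Let $Q(r)=\int_s^r|Z|^2d\tau$, $\mathcal Z=\|Q(S)^{1/2}\|_{L^q}$ and $q'=q/(q-1)$. Choose progressively measurable $\zeta_i$ in the unit ball of $E^*$ with $\la\zeta_i,Z_i\ra=|Z_i|$. Put $\phi_i=Q^{(q-2)/2}|Z_i|\zeta_i$. Then
\begin{equation}\label{phi}
\E\int_s^S\sum_i\la\phi_i,Z_i\ra dr=\frac2q\mathcal Z^q,\qquad\Big\|\Big(\int_s^S|\phi|^2dr\Big)^{1/2}\Big\|_{L^{q'}}\le\mathcal Z^{q-1}.
\end{equation}
Let $\Gamma$ be the $E^*$-valued solution of
\[
d\Gamma=A_0^*\Gamma\,dr+\sum_{i=1}^d(A_i^*\Gamma+\phi_i)dW_i,\qquad\Gamma(s)=0.
\]
It\^o's formula for $\la\Gamma,Y\ra$ yields
\begin{equation}\label{dual}
\frac2q\mathcal Z^q\le\E[H],\qquad H:=|\la\Gamma(S),\varphi(\Xi(S))\ra|+\int_s^S|\la\Gamma,f\ra|dr.
\end{equation}
We will not estimate the norm of $\Gamma$, but only its pairings with vectors generated by the data.

\step{Step 2: Measures generated by the data.}
Let $c$ be as in Lemma \ref{chaining}, and let $p_0$ be the least even integer with $p_0\ge\max\{2c,c/\theta\}$. Partition $\Omega$ into the events
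\[
\Omega_{p_0}=\{\cN\le e^{p_0}\},\qquad\Omega_p=\{e^{p-2}<\cN\le e^p\},\quad p>p_0\text{ even}.
\]
Since $\Omega_p$ is empty if $e^p<N$, fix an even $p\ge p_0$ with $e^p\ge N$. Let $B=B_R$, where $R=(e^p/N)^{1/\ell}\in[1,e^p]$. Let $\tau_p$ be the first exit time of $\Xi$ from $B$, capped at $S$. On $\Omega_p$, the process $\Xi$ stays in $B$ and $\tau_p=S$.

On $B$, the $C^\gamma$ norms of all the data are at most $e^p$. Apply Lemma \ref{chaining} to each $A_i(r,\cdot)/K$, with $L(E)$ in place of $E$, and average the resulting $d+1$ measures. This gives a probability measure $\mu_r^A$ on the unit ball of $L(E)$ such that
\begin{equation}\label{muA}
\mathsf n(A_i(r,\xi))\le C_1\|\mathsf n\|_{L^p(\mu_r^A)},\qquad C_1=11e^c(d+1)K,
\end{equation}
for all $\xi\in B$, all $i$, and all seminorms $\mathsf n$ on $L(E)$. Next apply the lemma to $e^{-p}f(r,\cdot)$ and $e^{-p}\varphi$. We obtain probability measures $\mu^f_r$ and $\mu^\varphi$ on the unit ball of $E$ such that
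\begin{equation}\label{muf}
|\la\zeta,f(r,\xi)\ra|\le11e^{2c}|f(r,\xi)|^{1-c/p}\|\la\zeta,\cdot\ra\|_{L^p(\mu^f_r)},\qquad\zeta\in E^*,\ \xi\in B,
\end{equation}
and likewise for $\varphi$.

Write $\mu\star\nu$ for the image of $\mu\otimes\nu$ under $(a,v)\mapsto av$. Monotone iteration, starting from zero, produces deterministic measures $\nu_r$ on the unit ball of $E$ with
\begin{equation}\label{nu}
\nu_r=\mu^\varphi+\int_r^S\big(\mu^f_\tau+\mu^A_\tau\star\nu_\tau\big)d\tau,\qquad r\in[s,S].
\end{equation}
Their total mass is $2e^{S-r}-1\le2e^T$. Define
\begin{gather*}
|\zeta|_r=\Big(\int\la\zeta,v\ra^p\nu_r(dv)\Big)^{1/p},\qquad J(r)=\int|a^*\Gamma(r)|_r^p\,\mu_r^A(da),\\
V(r)=|\Gamma(r)|_r^p+\int_s^r\!\int\la\Gamma(\tau),v\ra^p\mu^f_\tau(dv)\,d\tau.
\end{gather*}
Recall that $\nu_S=\mu^\varphi$. By \eqref{muf} and H\"older's inequality in time,
\begin{equation}\label{HV}
H\le CD^{1-c/p}V(S)^{1/p}\le C\e^{-\theta}(\e+D)V(S)^{1/p}\quad\text{on }\Omega_p.
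\end{equation}
The second inequality uses $c/p\le\theta$.

\step{Step 3: An estimate for $V$.}
The function $|\zeta|_r^p$ is a polynomial in $\zeta$ whose coefficients are Lipschitz in $r$, so It\^o's formula applies. By \eqref{nu}, the time derivative of this polynomial cancels the derivative of the second term of $V$ and leaves $-J$. H\"older's inequality in $\nu_r$ then bounds the drift of $V$ by
\[
-J+p|\Gamma|_r^{p-1}|A_0^*\Gamma|_r+p^2|\Gamma|_r^{p-2}\sum_{i=1}^d\big(|A_i^*\Gamma|_r^2+|\phi_i|_r^2\big).
\]
For $r<\tau_p$, apply \eqref{muA} to the seminorm $a\mapsto|a^*\Gamma(r)|_r$. It gives $|A_i^*\Gamma|_r\le C_1J^{1/p}$. Also $|\phi_i|_r\le(2e^T)^{1/p}|\phi_i|$. Hence the drift is at most
\[
-J+C_1pV^{1-1/p}J^{1/p}+dC_1^2p^2V^{1-2/p}J^{2/p}+Cp^2V^{1-2/p}|\phi|^2.
\]
Put
\[
C_2=C_1+dC_1^2,\qquad\rho_0=\sup_{p\ge4}(C_2p^2)^{1/(p-2)}\in[1,\infty),\qquad\kappa=C_2\rho_0^2.
\]
If $V>0$ and $\rho=(J/V)^{1/p}$, the second and third terms add up to at most $C_2p^2(1\vee\rho)^2V$. This is at most $J$ when $\rho\ge\rho_0$, and at most $\kappa p^2V$ otherwise. If $V=0$, these terms vanish. Thus, before $\tau_p$, the drift of $V$ is at most
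\[
\kappa p^2V+Cp^2V^{1-2/p}|\phi|^2.
\]
Let $\eta>0$. By concavity, the drift of $(V+\eta)^{2/p}$ is at most $2\kappa p(V+\eta)^{2/p}+Cp|\phi|^2$. Set $U(r)=e^{-2\kappa p(r-s)}V(r)^{2/p}$. Localization, Fatou's lemma and $\eta\downarrow0$ give
\[
\E\,U(\varsigma\wedge\tau_p)\le Cp\,\E\int_s^\varsigma|\phi|^2dr
\]
for every stopping time $\varsigma$ with values in $[s,S]$.

We now use Lenglart's inequality \cite[Chapter IV, Section 4]{RY}. It states that if a nonnegative continuous adapted process $U$ is dominated in this sense by a continuous increasing adapted process $A$ starting from zero, then $\E\sup U^k\le\frac{2-k}{1-k}\E A(S)^k$ for $0<k<1$. Taking $k=q'/2$ and using \eqref{phi}, we get
\begin{equation}\label{Vbound}
\big\|\mathbf 1_{\Omega_p}V(S)^{1/p}\big\|_{L^{q'}}\le C\sqrt p\,e^{\kappa p(S-s)}\mathcal Z^{q-1}.
\end{equation}

\step{Step 4: Summation over $p$.}
On $\Omega_p$ we have $e^p\le e^{p_0}\cN$, and therefore $e^{\kappa p(S-s)}\le Ce^{-\theta p}\cN^{\kappa(S-s)+\theta}$. Combining \eqref{dual}, \eqref{HV} and \eqref{Vbound} gives
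\[
\mathcal Z^q\le C\e^{-\theta}\mathcal Z^{q-1}\big\|\cN^{\kappa(S-s)+\theta}(\e+D)\big\|_{L^q}\sum_p\sqrt p\,e^{-\theta p}.
\]
This is the required bound on $Z$. Taking conditional expectations in \eqref{LBSDE} and applying Gronwall's inequality, we obtain
\[
|Y(r)|\le e^{KT}\E_r\Big[D+K\sqrt d\int_s^S|Z|d\tau\Big].
\]
Doob's inequality now gives the bound on $Y$.
\end{proof}

\begin{remark}
Some restriction on the data is necessary. Let $E=\R^k$ with the maximum norm, and let the generator be zero. Let the $j$-th terminal component be the sign of the increment of $W_1$ over the $j$-th of $k$ equal subintervals. Then $|Y|\le1$. The components of $Z$ have disjoint supports in time, so $\E\int|Z|^2dr=k$.
\end{remark}

Theorem \ref{linear} will yield uniqueness among regular solutions. Uniqueness among all adapted solutions holds under the following extra condition, which is not used for existence.

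\medskip\noindent{\bf(B.2)} There is $\gamma_0\in(\frac12,1]$ such that $\psi$, $g$ and $Dg$ are $\gamma_0$-H\"older continuous in $t$, uniformly in the other variables. Here $Dg$ is the derivative in $(y,y',z,z')$.

\begin{proposition}\label{unique}
Assume {\rm(F)} and {\rm(B.1)}. If $g$ is independent of $z'$, or if {\rm(B.2)} holds, then \eqref{EBSVIE} has at most one adapted solution.
\end{proposition}

\begin{proof}
Let $P=(Y,Z)$ and $\tilde P$ be adapted solutions, and put $\hat P=(\hat Y,\hat Z)=P-\tilde P$. By uniqueness for BSDEs, it suffices to show that the diagonal terms entering $g$ agree. If $g$ is independent of $z'$, then \eqref{classical} gives $\E|\hat Y(r,r)|^2\le C\int_r^T\E|\hat Y(\tau,\tau)|^2d\tau$, and Gronwall's inequality applies. This case is also contained in \cite[Theorem 3.1]{W}.

Now assume (B.2), and write $\bar P(r)=\hat P(r,r)$. Suppose that $\bar P=0$ a.e.\ on $[S,T]$, so that $\hat Y(t,S)=0$ for $t\le S$. Let $I=[S-\tau,S]\subset[s,T]$ with $\tau\le1$, and let $M$ be the $L^2(I\times\Omega)$ norm of $\bar P$. For $t\in I$, estimate \eqref{classical} gives
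\begin{equation}\label{u1}
\|\hat P(t,\cdot)\|_{L^2([t,S]\times\Omega)}\le C\sqrt\tau M.
\end{equation}
Fix $t<t'$ in $I$, and put
\[
\beta(r)=|t-t'|^{\gamma_0}+|P(t,r)-P(t',r)|+|\tilde P(t,r)-\tilde P(t',r)|.
\]
The BSDEs for $P(t,\cdot)$ and $P(t',\cdot)$ contain the same diagonal processes, so their data differ by $O(|t-t'|^{\gamma_0})$. The same is true for $\tilde P$. The conditional form of \eqref{classical} therefore gives $\E_\varsigma\int_\varsigma^S\beta^2dr\le C|t-t'|^{2\gamma_0}$ for all stopping times $\varsigma$ with values in $[t',S]$.

The generator of $\hat P(t,\cdot)$ can be written $B^t\hat P(t,r)+\bar B^t\bar P(r)$, where $(B^t,\bar B^t)$ is the average of $Dg$ along a segment. We have $|B^t-B^{t'}|+|\bar B^t-\bar B^{t'}|\le C\beta$. Thus $\hat P(t,\cdot)-\hat P(t',\cdot)$ solves a linear BSDE on $[t',S]$ with bounded coefficients, zero terminal value, and a source bounded by $C\beta(|\hat P(t',\cdot)|+|\bar P|)$.

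We use the following consequence of Fefferman's inequality \cite[Section 1]{DT}: if $\E_\varsigma\int_\varsigma^S\beta^2dr\le\beta_0^2$ for all $\varsigma$, then $\E(\int\beta\eta\,dr)^2\le C\beta_0^2\,\E\int\eta^2dr$ for every progressively measurable $\eta\ge0$. With \eqref{classical} and \eqref{u1}, it gives
\begin{equation}\label{u2}
\|\hat P(t,\cdot)-\hat P(t',\cdot)\|_{L^2([t',S]\times\Omega)}\le C|t-t'|^{\gamma_0}M.
\end{equation}
Let $\pi_j(r)$ be the left endpoint of the dyadic subinterval of $I$ of length $2^{-j}\tau$ that contains $r$. By \eqref{u2}, the $L^2(I\times\Omega)$ norm of $\hat P(\pi_{j+1}(r),r)-\hat P(\pi_j(r),r)$ is at most $C2^{j/2}(2^{-j}\tau)^{\gamma_0}M$. These bounds are summable. By continuity in $t$, $\hat P(\pi_j(r),r)\to\bar P(r)$ a.e. Hence $M\le C(\sqrt\tau+\tau^{\gamma_0})M$, which forces $M=0$ for $\tau$ below a threshold independent of $S$. Iterate backward from $S=T$.
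\end{proof}

\section{Dimension-Free Regularity of the Adapted Solution}

Assume (F). Let $G:[0,T]\times\R^d\times E\times E^d\to E$ be Borel, let $\Psi:\R^d\to E$, and suppose that $G(r,\cdot),\Psi\in C^{2+\alpha}_L$ for all $r$. With $X=X^{s,x}$, consider
\begin{equation}\label{system}
Y(r)=\Psi(X(T))+\int_r^TG(\tau,X(\tau),Y(\tau),Z(\tau))d\tau-\int_r^TZ(\tau)dW(\tau).
\end{equation}
It is classical \cite{EPQ,Zh} that $u(s,x)=Y^{s,x}(s)$ is deterministic and continuous, and that $Y^{s,x}(r)=u(r,X^{s,x}(r))$.

For $0<|h|\le1$ and $0\le i\le3$, let $a_i=(X_i,Y_i,Z_i)$ be the solution of \eqref{SDE} and \eqref{system} started from $(s,x+ih)$. Let $G'$ be the derivative of $G$ in $(y,z)$, and put
\begin{gather*}
A^{(0)}=\int_0^1G'(r,X_0,\lambda Y_0,\lambda Z_0)d\lambda,\qquad A^{(1)}=\int_0^1G'(r,a_0+\lambda\,\delta^1a)d\lambda,\\
A^{(2)}=A^{(3)}=G'(r,a_0),\qquad f^{(j)}=\delta^jG(r,a)-A^{(j)}(\delta^jY,\delta^jZ).
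\end{gather*}
On any interval $[s,S]$, the pair $(\delta^jY,\delta^jZ)$ solves a linear BSDE with coefficient $A^{(j)}$, source $f^{(j)}$ and terminal value $\delta^ju(S,X(S))$. Its $Y$-component at time $s$ is $\delta_h^ju(s,x)$. We have $|A^{(j)}|\le L$, and by Lemma \ref{chain},
\begin{equation}\label{sources}
\begin{aligned}
&|f^{(0)}|\le C\la X_0\ra,\qquad|f^{(1)}|\le C[X]_1,\qquad|f^{(2)}|\le C\big([X]_2+[a]_1^2\big),\\
&|f^{(3)}|\le C\big(|\delta^3X|+[a]_1[a]_2+[a]_1^{2+\alpha}\big),
\end{aligned}
\end{equation}
where $C=C(L)$. We first record a bound that does depend on $E$.

\begin{lemma}\label{qual}
We have $\sup_s\|u(s,\cdot)\|_{3/2,1}<\infty$. Moreover, $u_x$ is continuous, and $Z(r)=u_x(r,X(r))\sigma(r,X(r))$ a.e.
\end{lemma}

\begin{proof}
Apply \eqref{classical} successively for $j=0,1,2$, with $S=T$, using \eqref{sources} and Lemmas \ref{chain} and \ref{flow}. This gives $|u|\le C_E\la x\ra$, then $\|(\delta^1Y,\delta^1Z)\|_q\le C_E|h|$, and then $|\delta_h^2u|\le C_E|h|^2$. The first claim follows from Lemma \ref{zyg}. Continuity of $u_x$ follows from that of $u$ by interpolation.

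Consider $\eta^{-1}\E_r[Y(r+\eta)(W_i(r+\eta)-W_i(r))]$. By \eqref{system}, it converges to $Z_i(r)$ in $dr\otimes d\mathbb P$-measure as $\eta\downarrow0$. On the other hand, expand $Y(r+\eta)=u(r+\eta,X(r+\eta))$ to first order about $X(r)$. The remainder contributes $O(\eta^{1/4})$. So the limit is also the $i$-th column of $u_x\sigma(r,X(r))$.
\end{proof}

\begin{theorem}\label{reg}
For every $\beta\in(0,\alpha)$ there are $C$ and $\ell$, depending only on $d,L,T,\alpha,\beta$, such that
\[
\sup_{s\in[0,T]}\|u(s,\cdot)\|_{2+\beta,\ell}\le C.
\]
\end{theorem}

\begin{proof}
No constant in this proof depends on $E$.

\step{Step 1: Applying the linear estimate.}
Let $\Xi=(X_0,\dots,X_3)\in\R^{4d}$. Suppose that $\|u(r,\cdot)\|_{3/2,\ell'}\le N$ for $r\in[s,S]$, where $N,\ell'\ge1$. By Lemma \ref{qual}, $a_i(r)=\mathbf a(r,X_i(r))$, where
\[
\mathbf a(r,x)=\big(x,u(r,x),u_x(r,x)\sigma(r,x)\big),\qquad\|\mathbf a(r,\cdot)\|_{1/2,\ell'+1}\le CN.
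\]
Both $G$ and $G'$ are Lipschitz. Hence $A^{(j)}$, $f^{(j)}$ and the terminal value are functions of $\Xi$, and their norms $\|\cdot\|_{1/2,2\ell'+2}$ are at most $CN^2$. Theorem \ref{linear} therefore applies to all four difference equations, with
\begin{equation}\label{Nchoice}
\cN=CN^2(\Xi^*)^{2\ell'+2},\qquad\kappa=\kappa(d,4d,1/2,L).
\end{equation}

\step{Step 2: A bound on an interval of fixed length.}
Put $\tau=1/(24\kappa)$ and $n_0=\lceil T/\tau\rceil$. Fix $\theta\in(0,1/24]$ such that $\frac74(1-\theta)^{n_0}>\frac32$. Suppose that
\[
\|u(S,\cdot)\|_{\lambda,\ell}\le M,\qquad\ell\ge1,\qquad\tfrac32<\lambda(1-\theta)<\lambda\le\tfrac74.
\]
Let $I=[(S-\tau)^+,S]$ and $\ell'=4\ell+1$. We claim that
\begin{equation}\label{onestep}
\sup_{s\in I}\|u(s,\cdot)\|_{\lambda(1-\theta),\ell'}\le C,
\end{equation}
where $C$ may depend on $M$, $\lambda$ and $\ell$.

The number $N=1+\sup_{s\in I}\|u(s,\cdot)\|_{3/2,\ell'}$ is finite by Lemma \ref{qual}. For $s\in I$, the exponent of $\cN$ in \eqref{key} is at most $1/12$. By \eqref{Nchoice} and Lemma \ref{flow}, for every $q$,
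\[
\|\cN^{1/12}\|_{L^q}\le C\Lambda,\qquad\Lambda:=N^{1/6}\la x\ra^{(\ell'+1)/6}.
\]
The terminal values for $j=0,1,2$ are bounded by $CM(\Xi^*)^\ell$ times $1$, $[X]_1$ and $[X]_2+[X]_1^\lambda$, respectively. Use \eqref{key} for $j=0$ with $\e=1$, and for $j=1$ with $\e=|h|$. For all $q>2$ we obtain
\[
|u(s,x)|\le C\Lambda\la x\ra^\ell,\qquad\|(\delta^1Y,\delta^1Z)\|_q\le C\Lambda\la x\ra^\ell|h|^{1-\theta}.
\]
The second bound also holds with base points $x+h$ and $x+2h$, so it controls $\int_s^S[a]_1^2dr$. Since $2-2\theta\ge\lambda$, it follows from \eqref{sources} that the data for $j=2$ satisfy $\|D\|_{L^q}\le C\Lambda^2\la x\ra^{2\ell}|h|^\lambda$ for all $q$. Taking $\e=|h|^\lambda$ in \eqref{key} gives
\[
|\delta_h^2u(s,x)|\le C\Lambda^3\la x\ra^{2\ell}|h|^{\lambda(1-\theta)}=CN^{1/2}\la x\ra^{\ell'}|h|^{\lambda(1-\theta)}.
\]
By Lemma \ref{zyg}, the left side of \eqref{onestep} is at most $CN^{1/2}$. Because $\lambda(1-\theta)>3/2$, this implies $N\le1+CN^{1/2}$. Thus $N\le C$, and \eqref{onestep} follows.

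Start from $\|\Psi\|_{7/4,1}\le C$ and apply \eqref{onestep} $n_0$ times. We conclude that
\begin{equation}\label{lowreg}
\sup_{s\in[0,T]}\|u(s,\cdot)\|_{3/2,\ell_0}\le C
\end{equation}
for some $C$ and $\ell_0$ depending only on $d,L,T$.

\step{Step 3: Recovering the lost regularity.}
By \eqref{lowreg}, Step 1 now applies with $S=T$ and $N\le C$. Every moment of $\cN$ is then bounded by a polynomial in $|x|$. Write $\lesssim$ for an inequality up to a factor $C\la x\ra^\ell$, where $C$ and $\ell$ may depend on $q$ and on a new small parameter $\theta>0$.

The terminal value is now $\delta^j\Psi(X(T))$. By Lemmas \ref{chain} and \ref{flow}, its $L^q$ norm is $O(|h|)$, $O(|h|^2)$, $O(|h|^{2+\alpha})$ for $j=1,2,3$. Use \eqref{key} with $\e=|h|$ for $j=1$, and then with $\e=|h|^{2-2\theta}$ for $j=2$. For all $q>2$,
\[
\|(\delta^1Y,\delta^1Z)\|_q\lesssim|h|^{1-\theta},\qquad\|(\delta^2Y,\delta^2Z)\|_q\lesssim|h|^{2(1-\theta)^2}.
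\]
Put $\gamma_1=2(1-\theta)^2-1\in(0,1)$. Lemma \ref{zyg} bounds $\|u(r,\cdot)\|_{1+\gamma_1,\ell}$, and hence $\|\mathbf a(r,\cdot)\|_{\gamma_1,\ell+1}$, uniformly in $r$ for some $\ell$. Consequently, $\|\sup_r[a]_1\|_{L^q}\lesssim|h|^{\gamma_1}$. By \eqref{sources},
\[
\int_s^T|f^{(3)}|dr\le C\sup_r|\delta^3X|+C\Big(\int_s^T[a]_1^2dr\int_s^T[a]_2^2dr\Big)^{1/2}+C\sup_r[a]_1^\alpha\int_s^T[a]_1^2dr.
\]
So the data for $j=3$ satisfy $\|D\|_{L^q}\lesssim|h|^{\lambda_\theta}$, where
\[
\lambda_\theta=\min\big\{2+\alpha,\ 1-\theta+2(1-\theta)^2,\ \alpha\gamma_1+2-2\theta\big\}.
\]
A last application of \eqref{key}, with $\e=|h|^{\lambda_\theta}$, gives $|\delta_h^3u(s,x)|\lesssim|h|^{(1-\theta)\lambda_\theta}$. This exponent tends to $2+\alpha$ as $\theta\downarrow0$. Choose $\theta$ so that it exceeds $2+\beta$, and apply Lemma \ref{zyg}.
\end{proof}

\section{EBSVIEs and Degenerate Parabolic Systems}

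Assume (F) and (B.1). We start with the passage from the PDE to the EBSVIE, which is the analogue of \cite[Theorem 5.1]{W}.

\begin{theorem}\label{verif}
If $\Theta\in\mathscr C$ solves \eqref{PDE}, then for every $(s,x)$,
\begin{equation}\label{rep}
Y(t,r)=\Theta(t,r,X^{s,x}(r)),\qquad Z(t,r)=\Theta_x(t,r,X^{s,x}(r))\sigma(r,X^{s,x}(r))
\end{equation}
is a regular adapted solution of \eqref{EBSVIE}.
\end{theorem}

\begin{proof}
For fixed $t$, It\^o's formula and \eqref{PDE} give \eqref{EBSVIE}. Integrability and regularity, with $\Xi=X^{s,x}$, follow from the definition of $\mathscr C$ and Lemma \ref{flow}.
\end{proof}

For the converse, let $\pi=\{0=t_0<\dots<t_J=T\}$ be a partition with mesh $|\pi|$. Put $k(r)=\max\{k:t_k\le r\}$ and $\pi(r)=t_{k(r)}$. Give $E=(\R^m)^{J+1}$ the norm $|y|=\max_k|y^k|$, and define
\[
\Psi^k(x)=\psi(t_k,x),\qquad G^k(r,x,y,z)=\mathbf 1_{\{r\ge t_k\}}\,g\big(t_k,r,x,y^k,y^{k(r)},z^k,z^{k(r)}\big).
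\]
Then $G(r,\cdot),\Psi\in C^{2+\alpha}_{L'}$ with $L'$ independent of $\pi$. Let $(Y^k,Z^k)_k$ solve \eqref{system} with these data, and let $u=(u^k)_k$ be the associated function. Set
\[
\Theta^\pi(t,s,x)=u^{k(t)}(s,x),\qquad(t,s,x)\in\Delta[0,T]\times\R^d.
\]
By Lemma \ref{qual}, formula \eqref{rep} with $\Theta^\pi$ in place of $\Theta$ gives a field $(Y^\pi,Z^\pi)$ that satisfies \eqref{EBSVIE} with data $g(\pi(t),\cdot)$ and $\psi(\pi(t),\cdot)$. By Theorem \ref{reg}, for each $\beta\in(0,\alpha)$ there is $\ell$ such that
\begin{equation}\label{unif}
\sup_\pi\sup_{t,s}\|\Theta^\pi(t,s,\cdot)\|_{2+\beta,\ell}<\infty.
\end{equation}
The next lemma shows that these systems are stable, uniformly in the partition.

\begin{lemma}\label{compare}
Fix $(s,x)$, and let $\Xi$ be an $\R^n$-valued state process on $[s,T]$ having $X=X^{s,x}$ among its components. Suppose that the processes $(\tilde Y^k,\tilde Z^k)(r)=\Phi^k(r,\Xi(r))$, $0\le k\le J$, satisfy on $[t_k\vee s,T]$
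\[
\tilde Y^k(r)=\Psi^k(X(T))+\varphi^k(\Xi(T))+\int_r^T\big[G^k(\tau,X,\tilde Y,\tilde Z)+f^k(\tau,\Xi)\big]d\tau-\int_r^T\tilde Z^kdW.
\]
Suppose also that $\Phi^k(r,\cdot)$, $f^k(r,\cdot)$ and $\varphi^k$ have norms $\|\cdot\|_{\gamma,\ell}$ at most $N$. Set $f^k=0$ for $r<t_k$, and let
\[
D=\max_k|\varphi^k(\Xi(T))|+\int_s^T\max_k|f^k(r,\Xi(r))|dr.
\]
Then for $\theta\in(0,1)$ and $\e\in(0,1]$,
\[
\max_k\|(\tilde Y^k-Y^k,\tilde Z^k-Z^k)\|_4\le C\,\E\big[(\Xi^*)^{\ell_1}\big]\,\e^{-\theta}\big(\e+\|D\|_{L^8}\big).
\]
The $k$-th norm is taken on $[t_k\vee s,T]$. The constants $C$ and $\ell_1$ depend only on $d,L,T,\alpha,n,\gamma,\ell,N,\theta$.
\end{lemma}

\begin{proof}
If $t_k>s$, extend the $k$-th difference to $[s,t_k]$ by the martingale representation of $\tilde Y^k(t_k)-Y^k(t_k)$. The components of $G(r,\cdot)$ with $t_k>r$ vanish, and the other components do not depend on the variables with $t_k>r$. Hence the extended difference solves \eqref{LBSDE} on $[s,T]$, with data $\varphi$ and $f$. Its coefficient is the average of $G'$ along the segment from $(X,Y,Z)$ to $(X,\tilde Y,\tilde Z)$, in which the variables with $t_k>r$ may be set to zero. By \eqref{unif} and the bound on $\Phi^k$, this coefficient is a function of $(r,\Xi(r))$ that satisfies \eqref{hyp} uniformly in $\pi$. Apply Theorem \ref{linear} with $q=4$, followed by H\"older's inequality.
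\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Assume {\rm(F)} and {\rm(B.1)}.
\begin{enumerate}[\rm(i)]
\item System \eqref{PDE} has exactly one solution $\Theta\in\mathscr C$. For every $\beta\in(0,\alpha)$ there is $\ell$ such that $\sup_{t,s}\|\Theta(t,s,\cdot)\|_{2+\beta,\ell}<\infty$.
\item For every $(s,x)$, equation \eqref{EBSVIE} has exactly one regular adapted solution $(Y^{s,x},Z^{s,x})$, and for $0\le t\le s$,
\[
\Theta(t,s,x)=Y^{s,x}(t,s),\qquad\Theta_x(t,s,x)\sigma(s,x)=Z^{s,x}(t,s).
\]
If $g$ is independent of $z'$, or if {\rm(B.2)} holds, there is no other adapted solution.
\item As $|\pi|\to0$, the functions $\Theta^\pi,\Theta^\pi_x,\Theta^\pi_{xx}$ converge locally uniformly to $\Theta,\Theta_x,\Theta_{xx}$. Suppose in addition that $g$ and $\psi$ have a modulus of continuity $\rho$ in $t$, uniform in the other variables. Then for every $\theta\in(0,1)$ there are $C$ and $\ell$ such that
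\[
|\Theta^\pi(t,s,x)-\Theta(t,s,x)|\le C\la x\ra^\ell\rho(|\pi|)^{1-\theta}\quad\text{whenever }0<\rho(|\pi|)\le1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Step 1: Compactness.}
For $t\le s\le s'$ and $X=X^{s,x}$, we have
\begin{equation}\label{mild}
\Theta^\pi(t,s,x)=\E\Big[\Theta^\pi(t,s',X(s'))+\int_s^{s'}g^\pi[\Theta^\pi](t,r,X(r))dr\Big],
\end{equation}
where $g^\pi(t,\cdot)=g(\pi(t),\cdot)$. Together with \eqref{unif} and Lemma \ref{flow}, this gives
\[
|\Theta^\pi(t,s,x)-\Theta^\pi(t,s',x)|\le C\la x\ra^\ell|s-s'|^{1/2}.
\]
Let $o(\eta,R)$ be the supremum of $|g(t,r,a)-g(t',r,a)|+|\psi(t,\xi)-\psi(t',\xi)|$ over $|t-t'|\le\eta$, $t\vee t'\le r\le T$ and $|a|,|\xi|\le R$. Then $o(\eta,R)\le C(1+R)$, and $o(\eta,R)\to0$ as $\eta\to0$ for each $R$.

For $t,t'\le s$, the processes $Y^\pi(t,\cdot)$ and $Y^\pi(t',\cdot)$ solve $\R^m$-valued BSDEs containing the same diagonal processes. By \eqref{unif}, all arguments of $g$ other than the time variables are bounded by $C(X^*)^\ell$, where $X^*=1+\sup|X|$. Estimate \eqref{classical}, used in the fixed space $\R^m$, gives
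\[
|\Theta^\pi(t,s,x)-\Theta^\pi(t',s,x)|\le C\big\|o\big(|t-t'|+|\pi|,\,C(X^*)^\ell\big)\big\|_{L^2}.
\]
By Lemma \ref{flow}, the right side tends to zero with $|t-t'|+|\pi|$, uniformly in $s$ and locally uniformly in $x$.

By the Arzel\`a--Ascoli argument, every sequence of partitions with mesh tending to zero has a subsequence along which $\Theta^\pi$ converges locally uniformly to a continuous function $\Theta$. The limit inherits \eqref{unif}. By interpolation, the first two derivatives in $x$ also converge locally uniformly, and $\Theta_x,\Theta_{xx}$ are jointly continuous.

\step{Step 2: The limit is a classical solution.}
By dominated convergence, \eqref{mild} holds with $\Theta$ and $g$ in place of $\Theta^\pi$ and $g^\pi$. Apply It\^o's formula to $r\mapsto\Theta(t,s',X(r))$. We obtain
\[
\Theta(t,s,x)-\Theta(t,s',x)=\E\int_s^{s'}\big[\mathcal L_r\Theta(t,s',\cdot)(X(r))+g[\Theta](t,r,X(r))\big]dr.
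\]
The integrand is given by a continuous function of polynomial growth. Divide by $s'-s$ and let $s'\downarrow s$. The right derivative of $\Theta$ in $s$ equals $-\mathcal L_s\Theta-g[\Theta]$, which is continuous. Hence $\Theta$ is continuously differentiable in $s$. Also $\Theta(t,T,x)=\lim\psi(\pi(t),x)=\psi(t,x)$. Thus $\Theta\in\mathscr C$ solves \eqref{PDE}, and Theorem \ref{verif} provides a regular adapted solution of \eqref{EBSVIE}.

\step{Step 3: Uniqueness.}
Let $(\tilde Y,\tilde Z)(t,r)=\Phi(t,r,\Xi(r))$ be any regular adapted solution. Enlarge $\Xi$ so that it contains $X$. For a partition $\pi$, the processes $(\tilde Y,\tilde Z)(t_k,\cdot)$ satisfy the equations of Lemma \ref{compare} with $\varphi=0$. Here $f^k$ is the change in $g(t_k,r,\cdot)$ caused by replacing $\Phi(\pi(r),r,\Xi(r))$ with $\Phi(r,r,\Xi(r))$ in the slots $(y',z')$. The H\"older norms required by the lemma are bounded independently of $\pi$, and
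\[
D\le L\int_s^T|\Phi(r,r,\Xi(r))-\Phi(\pi(r),r,\Xi(r))|dr.
\]
By dominated convergence, $\|D\|_{L^8}\to0$ as $|\pi|\to0$.

Fix $t$, and use partitions containing $t$. In Lemma \ref{compare}, let $|\pi|\to0$ and then $\e\to0$. It follows that $(Y^\pi,Z^\pi)(t,\cdot)\to(\tilde Y,\tilde Z)(t,\cdot)$ in the norm $\|\cdot\|_4$. The approximating processes do not depend on $(\tilde Y,\tilde Z)$, so the regular solution is unique.

By Theorem \ref{verif}, every solution of \eqref{PDE} in $\mathscr C$ satisfies the formulas in (ii), and is therefore unique. Together with Proposition \ref{unique}, this proves (i) and (ii). It also shows that all the subsequential limits in Step 1 coincide, which proves the convergence in (iii).

\step{Step 4: The rate.}
Let $\pi'=\{t'_k\}$ refine $\pi$. Since $\pi(\pi'(r))=\pi(r)$, the processes $(Y^\pi,Z^\pi)(t_k',\cdot)$ satisfy the equations of Lemma \ref{compare} for the partition $\pi'$, with $\Xi=X$. The errors $\varphi^k$ and $f^k$ arise from replacing $t_k'$ by $\pi(t_k')$ in the data, so they are bounded by $\rho(|\pi|)$. The required H\"older norms are uniformly bounded by \eqref{unif}. Taking $\e=\rho(|\pi|)$ gives $|\Theta^\pi-\Theta^{\pi'}|\le C\la x\ra^\ell\rho(|\pi|)^{1-\theta}$. Now let $|\pi'|\to0$.
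\end{proof}

\begin{remark}
When $g$ is independent of $z'$, Theorem \ref{main} recovers \cite[Theorem 5.2]{W}, with uniqueness understood in a growth class. It lowers the regularity required from $C^3$ to $C^{2+\alpha}$, and it needs no uniform modulus of continuity in $t$. When $g$ depends on $z'$, it needs neither the ellipticity used in \cite{WY,LP1,LP2} nor the differentiability in $t$ used in \cite{Ham,HP}.
\end{remark}

\begin{remark}
Those works also cover situations that we do not: random data in \cite{Ham,HP}, and diagonal second derivatives in \cite{LP1,LP2}. As in \cite{W}, the derivatives of $g$ are assumed bounded here. This excludes products such as $z\,h(z')$, which occur in equilibrium Hamilton--Jacobi--Bellman equations, unless they are truncated. We do not know whether one can take $\beta=\alpha$ when $\alpha<1$. Nor do we know whether non-regular adapted solutions can exist when $g$ depends on $z'$ and (B.2) fails.
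\end{remark}

\end{document}
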